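\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Negative surgery on geodesic flows using a symmetric shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salmoiraghi proved that a negative Goodman surgery along a closed orbit of a
geodesic flow gives a positive contact Anosov flow, up to orbit equivalence,
exactly when the underlying geodesic is simple. We give a short proof. If the
geodesic is simple, we share the Dehn twist equally between the orbit and its
reverse. Hyperbolicity and the contact condition then both follow from the sign
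of one derivative. If it is not simple, a double point gives a $2$-chain that
contradicts Stokes' theorem. The same shear also gives a short construction of
bi-contact surgery.
\end{abstract}

\maketitle

\section{Introduction}

Handel and Thurston \cite{HT} and Goodman \cite{Goo} showed how to build new
Anosov flows on $3$-manifolds by cutting an old one and regluing it with a
shear. Foulon and Hasselblatt \cite{FH} found that, for a geodesic flow and a
positive surgery coefficient, the new flow can be made to preserve a contact
form. For negative coefficients their shear works against hyperbolicity.
Salmoiraghi settled this case with the following result, which is the main
application of his bi-contact surgery \cite[Theorem 7]{Sal}.

\begin{maintheorem}\label{main}
Let $\gamma$ be a closed orbit of the geodesic flow of a closed oriented
hyperbolic surface $S$, and let $q<0$ be an integer. The flow given by
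$(1,q)$-Goodman surgery along $\gamma$ is orbit equivalent to a positive contact
Anosov flow if and only if $\gamma$ projects to a simple closed geodesic.
\end{maintheorem}

Here the unit tangent bundle is oriented by the Liouville form, the surgered
manifold inherits this orientation, and orbit equivalences preserve the
orientations of the manifolds and of the orbits. The word \emph{positive} is
implicit in the statement in \cite{Sal} and explicit in its proof.

For a simple geodesic, the proof in \cite{Sal} constructs the bi-contact
surgery, controls negative coefficients by the slope of a characteristic
foliation, applies Hozoori's criterion of Anosovity, and compares the result with
Goodman's construction. For a non-simple geodesic it relies on Marty's partial
sections \cite{Ma1}, on Barbot's theorem that contact Anosov flows are skewed
$\mathbb R$-covered \cite{Bar}, and on the work of Asaoka, Bonatti and Marty
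\cite{ABM}. There is now a second route. One decides when the surgered flow is
positively skewed \cite{BI,Ma1,ABM} and then applies Marty's much deeper theorem
that skewed flows are contact up to orbit equivalence \cite{Ma2}.

Our proof uses none of these results. Over the collar of a simple geodesic we
find one transverse annulus that contains Goodman's annulus for $\gamma$ at one
end and Goodman's annulus for the reverse orbit at the other. We move half of the
twist from the first end to the second. The shear stays in the preferred
direction, so no estimate is needed, and it becomes symmetric, which is what the
contact form requires. For the converse we observe that closed orbits of the
surgered flow are represented by regular curves on $S$, and we count their
intersections with two strips lying over the geodesic.

The lemma that gives hyperbolicity also recovers the bi-contact surgery. The next
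statement contains the conclusions of \cite[Theorems 1--3]{Sal}, for a volume
preserving variant of the construction given there. It is not needed for
Theorem~\ref{main}.

\begin{maintheorem}\label{bicontact}
Let $(\xi_-,\xi_+)$ be a bi-contact structure supporting a volume preserving
Anosov flow, and let $K$ be a knot tangent to $\xi_-$ and transverse to $\xi_+$.
For every $q\in\mathbb Z$ there is a $(1,q)$-Dehn surgery along an annulus
$A_0\supset K$ tangent to the flow, changing the flow only near $A_0$, with the
following properties.
\begin{enumerate}
\item If $q>0$, the new flow is supported by a bi-contact structure that equals
$(\xi_-,\xi_+)$ away from $A_0$.
\item Whenever the new flow is supported by a bi-contact structure, it is Anosov.
\item The new flow is conjugate to one obtained by a shear along a transverse
annulus containing $K$.
\end{enumerate}
\end{maintheorem}

We do not reprove the slope criterion \cite[Theorem 4]{Sal} or its corollaries,
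which our argument bypasses.

Several ingredients are borrowed. Cones and quadratic forms are the classical way
to control a shear \cite{HT,Goo,Bar,FH}, and structural stability is used to
compare surgeries in \cite{Sal,Ts}. The correction of the contact form is that of
Foulon and Hasselblatt, and its favorable sign for $q<0$ was noticed in
\cite[Lemma 9.1]{Sal}. Our $2$-chain is a version of Fried's pair of pants
\cite{Fri}, and the idea of making all its boundary multiplicities non-positive
by surgery comes from \cite{Ma1,ABM,Sal}. Lemma~\ref{stokes} is akin to the easy
half of McDuff's criterion for Reeb flows, as used in \cite{Ma2}. What we add is
the annulus and the symmetric shear of Section~\ref{sec:simple}, and the direct
count of Section~\ref{sec:nonsimple}.

\section{Anosov flows and Reeb flows}

Let $X$ be a smooth non-singular vector field, with flow $\phi^t$, on a closed
connected oriented $3$-manifold $M$.

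\begin{definition}
A \emph{Lyapunov form} for $X$ is a continuous field $Q$ of quadratic forms of
signature $(1,1)$ on $TM/\langle X\rangle$ such that $t\mapsto Q(D\phi^t v)$ is
strictly increasing for every $v\ne0$.
\end{definition}

We use three classical facts.
\begin{itemize}
\item \emph{The cone criterion} \cite{Woj,FiH}. A flow with a Lyapunov form is
Anosov, and so are its time changes. (By compactness
$Q(D\phi^1v)-Q(v)\ge\mathrm{const}\,|v|^2$. So the cones $\{Q\ge0\}$ and
$\{Q\le0\}$ are strictly invariant and exponentially expanded, in forward and
backward time respectively.)
\item \emph{Structural stability} \cite{FiH}. The ends of a smooth path of Anosov
vector fields on $M$ are orbit equivalent by a homeomorphism homotopic to the
identity.
\item \emph{Density of closed orbit measures} \cite{Sig}. For a transitive Anosov
flow, every invariant probability measure is a weak limit of invariant
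probability measures each carried by one closed orbit.
\end{itemize}

A \emph{positive contact Anosov flow} is an Anosov flow generated by the Reeb
vector field of a $1$-form $\beta$ with $\beta\wedge d\beta>0$. It preserves
volume and is therefore transitive. We orient the meridian $\mu_\sigma$ of a
closed orbit $\sigma$ so that it links $\sigma$ positively.

\begin{lemma}\label{stokes}
Suppose that $X$ is orbit equivalent to a positive contact Anosov flow. Let
$\Gamma$ be a finite union of closed orbits, and let
$u\in H^1(M\setminus\Gamma;\mathbb R)$ be non-negative on all the other closed
orbits. Then there are numbers $T_\sigma>0$ such that
$$\sum_{\sigma\subset\Gamma}T_\sigma\,u(\mu_\sigma)\ge0 .$$
\end{lemma}

\begin{proof}
The statement is invariant under orbit equivalence, so assume that $X$ is the
Reeb field of $\beta$. Let $T_\sigma$ be the period of $\sigma$. Take positive
cylindrical coordinates $(\rho,\vartheta,t)$ around each $\sigma\subset\Gamma$,
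and represent $u$ by a closed form $\eta$ that equals
$u(\mu_\sigma)\,d\vartheta/2\pi+\mathrm{const}\cdot dt$ near $\sigma$. Since $X$
is tangent to $\Gamma$, the function $\eta(X)$ is bounded. It is continuous
outside the null set $\Gamma$, and its average on every closed orbit outside
$\Gamma$ is non-negative. Approximating the normalized volume by closed orbits
gives
$$0\le\int_{M\setminus\Gamma}\eta(X)\,\beta\wedge d\beta
=\int_{M\setminus\Gamma}d(\beta\wedge\eta)
=\sum_{\sigma\subset\Gamma}T_\sigma\,u(\mu_\sigma).$$
The last equality is Stokes' theorem outside tubes whose radius tends to $0$.
\end{proof}

\section{The geodesic flow near a closed geodesic}\label{sec:geodesic}

Let $X$ generate the geodesic flow on $M=UTS$. Let $\gamma$ be a closed orbit of
least period $\ell$, and let $c:\mathbb R/\ell\mathbb Z\to S$ be its geodesic. On
the annular cover of $S$ determined by $c$ the metric is
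$dr^2+\cosh^2r\,ds^2$, where $s\in\mathbb R/\ell\mathbb Z$ and $r>0$ on the left
of $c$. Let $\theta$ be the angle from $\partial_s$ to a unit vector. Then
$(s,r,\theta)$ are coordinates on $M$ near $\gamma=\{r=\theta=0\}$. If $c$ is
simple, they are coordinates on the whole unit tangent bundle of a collar of $c$.

We have
$X=\frac{\cos\theta}{\cosh r}\,\partial_s+\sin\theta\,\partial_r
+\tanh r\cos\theta\,\partial_\theta$, and the canonical coframe of $M$ is
\begin{align*}
\beta&=\cosh r\cos\theta\,ds+\sin\theta\,dr,\\
\alpha_+&=-\cosh r\sin\theta\,ds+\cos\theta\,dr,\\
\alpha_-&=d\theta-\sinh r\,ds .
\end{align*}
The vector field $X$ is the Reeb field of $\beta$, and
$\beta\wedge d\beta=\cosh r\,d\theta\wedge dr\wedge ds$. So the meridian $\mu$ of
$\gamma$ runs counterclockwise in the $(\theta,r)$-plane. The forms $\alpha_\pm$
vanish on $X$ and satisfy the Jacobi equations
$\mathcal L_X\alpha_\pm=\alpha_\mp$. Hence
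$$Q=\alpha_+\alpha_-$$
has $\mathcal L_XQ=\alpha_+^2+\alpha_-^2$ and is a Lyapunov form.

The Clairaut integral $w=\cosh r\cos\theta$ is constant along the flow. The two
sheets of $\{w=1\}$ are the local stable and unstable manifolds of $\gamma$. They
frame $\gamma$ by the longitude $\lambda=\{\theta=0,\ r=\mathrm{const}>0\}$,
oriented by $s$. The formulas above give
\begin{equation}\label{key}
Q=-dw\,ds\qquad\text{on the surfaces }\{\theta=0\}\text{ and }\{\theta=\pi\}.
\end{equation}

\section{Shears and Goodman surgery}

\subsection{Shears in the preferred direction}\label{sec:shear}

In this subsection $X$ is any vector field with a Lyapunov form $Q$. Let
$C=\mathbb R/\ell\mathbb Z\times I$ be a compact embedded transverse annulus with
coordinates $(s,w)$. Extend them to flow-box coordinates $(t,s,w)$,
$|t|\le\epsilon$, with $X=\partial_t$. Fix a smooth non-decreasing function
$\chi(t)$ equal to $0$ near $-\epsilon$ and to $1$ near $[0,\epsilon]$.

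Let $g:I\to\mathbb R$ be smooth, and constant with value in $\ell\mathbb Z$ near
each end of $I$. Cut $M$ along $C$ and glue the side $t\le0$ to the side $t\ge0$
by the shear
$$G(s,w)=(s+g(w),w).$$
This gives a smooth vector field $X_g$ on a closed manifold $M_g$. If
$dt\wedge dw\wedge ds>0$ and the total increment of $g$ is $q\ell$, then $M_g$ is
the $(1,q)$-Dehn surgery on the core of $C$.

\begin{definition}
Suppose that $Q|_C$ does not depend on $s$. We call $g$ \emph{admissible} if
$g'\le0$, and $Q|_C=-dw\,ds$ wherever $g'\ne0$.
\end{definition}

\begin{lemma}\label{shear}
If $g$ is admissible, then $X_g$ is Anosov. Two admissible functions with the
same end values give orbit equivalent flows.
\end{lemma}

\begin{proof}
Admissibility gives $G^*(Q|_C)=Q|_C-g'\,dw^2$. So the form
\begin{equation}\label{Qtilde}
\tilde Q=Q-\chi(t)\,g'(w)\,dw^2\quad\text{for }-\epsilon\le t\le0,
\qquad \tilde Q=Q\quad\text{elsewhere},
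\end{equation}
is continuous on $M_g$. It increases strictly along the flow because
$\chi'g'\le0$. Its signature needs checking only where $t<0$ and $g'\ne0$. There
$\tilde Q\ge Q$, so $\tilde Q$ takes a positive value. Also
$\tilde Q(\partial_s)=Q(\partial_s)<0$, because $Q(\partial_s)$ increases
strictly with $t$ and vanishes at $t=0$. Thus $\tilde Q$ is a Lyapunov form.

Let $g$ and $g+k$ be admissible with the same end values. Then $g+\tau k$ is
admissible for $\tau\in[0,1]$. The map $(t,s,w)\mapsto(t,s+\tau\chi k,w)$ on the
half box $t\le0$, extended by the identity, is a diffeomorphism
$M_{g+\tau k}\to M_g$. It sends $X_{g+\tau k}$ to
$X_g+\tau\chi'k\,\partial_s$. These vector fields form a smooth path of Anosov
vector fields on $M_g$, and structural stability applies.
\end{proof}

\subsection{Goodman surgery on a geodesic flow}\label{sec:goodman}

Return to Section~\ref{sec:geodesic} and fix $q<0$. Take $0<r_1<r_0$ so small that
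the tube $U=\{|r|,|\theta|\le r_0\}$ is embedded. The annulus
$$A=\{\theta=0,\ r_1\le r\le r_0\}$$
is parallel to $\gamma$ and lies in one of its quadrants. The flow crosses it in
the direction of increasing $\theta$, and $(s,w)=(s,\cosh r)$ are coordinates on
it. Let $f:\mathbb R\to\mathbb R$ be smooth and non-increasing, equal to
$|q|\ell$ near $(-\infty,\cosh r_1]$ and to $0$ near $[\cosh r_0,\infty)$. The
shear by $f$ along $A$ is the \emph{$(1,q)$-Goodman surgery along $\gamma$}. By
\eqref{key} and Lemma~\ref{shear}, the flow $X_f$ is Anosov, and up to orbit
equivalence it does not depend on $r_0$, $r_1$ or $f$.\footnote{The remaining
choices in Goodman's construction do not matter either, and the result agrees
with Fried's surgery \cite{Sh,Ts}. Our proofs use only the model just described.}

The \emph{tangent lift} of a regular $C^1$ curve on $S$ is the curve of its unit
tangent vectors in $M$.

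\begin{lemma}\label{lift}
There is a homeomorphism $\Phi:M_f\setminus\gamma\to M\setminus\gamma$, equal to
the identity outside $U$, with the following properties.
\begin{enumerate}
\item It sends the meridian of $\gamma$ in $M_f$ to $\mu+q\lambda$.
\item If $\delta\ne\gamma$ is a closed orbit of $X_f$, then a homotopy supported
in $U\setminus\gamma$ takes $\Phi(\delta)$ to the tangent lift of a regular
closed $C^1$ curve.
\end{enumerate}
\end{lemma}

\begin{proof}
On the wedge $\{0<r\le r_0,\ -r\le\theta\le0\}$ put
$$\Phi(s,r,\theta)=\bigl(s+\chi(\epsilon\theta/r)\,f(\cosh r),\ r,\ \theta\bigr),$$
and let $\Phi$ be the identity elsewhere. This is compatible with the gluing. A
small meridian crosses the wedge from $\theta=0$ to $\theta=-r$, while the shift
falls from $|q|\ell$ to $0$. This proves (1).

For (2), scale the shift down to $0$, and bridge the gaps that open in
$\Phi(\delta)$ at $\theta=0$ by segments in the $s$-direction. The final loop
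consists of orbit segments of $X$ and of segments along which $\theta=0$, $r$ is
constant, and $s$ increases by $f(\cosh r)\ge0$. The latter are tangent lifts of
arcs equidistant from $c$. So the whole loop is a tangent lift.
\end{proof}

\section{Surgery along a simple geodesic}\label{sec:simple}

\begin{theorem}\label{simple}
If $c$ is simple, then $X_f$ is orbit equivalent to a positive contact Anosov
flow.
\end{theorem}

\begin{proof}
Take $r_0$ so small that the collar $\{|r|\le r_0\}$ is embedded in $S$. Choose a
smooth non-increasing function $\Theta:[-r_0,r_0]\to[0,\pi]$ with
$$\Theta=0\ \text{ on }[r_1,r_0],\qquad\Theta(-r)=\pi-\Theta(r),
\qquad\Theta'(0)<0 .$$
The annulus $C=\{\theta=\Theta(r)\}$ is the graph of a unit vector field on the
collar, so it is embedded. It contains $A$. On $C$ the function
$w=\cosh r\cos\Theta(r)$ is odd in $r$, and
$$\frac{dw}{dr}=\sinh r\cos\Theta-\Theta'\cosh r\sin\Theta>0 .$$
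Hence $(s,w)$ are coordinates on $C$, with $|w|\le w_0=\cosh r_0$. The
restriction of $\beta$ is $\beta_C=w\,ds+\sin\Theta\,dr$. Since
$d\beta_C=dw\wedge ds\ne0$, the annulus is transverse to $X$. The form $Q|_C$
does not depend on $s$, and by \eqref{key} it equals $-dw\,ds$ on both ends
$|w|\ge\cosh r_1$.

The shear by $f$ along $C$ is the identity outside $A$, so it produces $X_f$. The
function
$$g(w)=\tfrac12\bigl(f(w)+|q|\ell-f(-w)\bigr)$$
is admissible as well, and it has the same end values as $f$. By
Lemma~\ref{shear}, $X_g$ is Anosov and orbit equivalent to $X_f$.

It remains to find the contact form. We have
$$G^*\beta_C=\beta_C+dh,\qquad h(w)=\int_{-w_0}^{w}x\,g'(x)\,dx .$$
Since $g'$ is even and non-positive, the integrand is odd, and it is non-negative
for $x\le0$. Therefore $h\ge0$, and $h$ vanishes near $\pm w_0$. In the flow box
$\beta=dt+\beta_C$. Put
$$\tilde\beta=\beta+d(\chi h)\quad\text{for }-\epsilon\le t\le0,
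\qquad\tilde\beta=\beta\quad\text{elsewhere}.$$
Just before $C$ this form equals $dt+G^*\beta_C$, so it is smooth on $M_g$. On the
half box it satisfies
$$d\tilde\beta=d\beta,\qquad\tilde\beta(X)=1+\chi'h\ge1,\qquad
\tilde\beta\wedge d\tilde\beta=(1+\chi'h)\,\beta\wedge d\beta .$$
Thus $\tilde\beta$ is a positive contact form whose Reeb flow is a time change of
the Anosov flow $X_g$.
\end{proof}

\begin{remark}
The core $\{r=0,\ \theta=\pi/2\}$ of $C$ is the Legendrian knot $L$ of
\cite{FH,Sal}, and $\tilde\beta$ comes from a Foulon--Hasselblatt surgery along
$L$. The annulus of \cite{Sal} lies in $\{|w|<1\}$, where a negative twist opposes
the preferred direction. Ours extends into $\{|w|>1\}$, where the preferred
direction is reversed, and all the twisting is done there.
\end{remark}

\section{Surgery along a non-simple geodesic}\label{sec:nonsimple}

The next result completes the proof of Theorem~\ref{main}.

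\begin{theorem}\label{nonsimple}
If $c$ is not simple, then $X_f$ is not orbit equivalent to a positive contact
Anosov flow.
\end{theorem}

\begin{proof}
The geodesic crosses itself transversally at a point $p=c(0)=c(s_0)$, with
$0<s_0<\ell$. Choose the origin on $c$ so that the angle $\omega$ from $c'(0)$ to
$c'(s_0)$ lies in $(0,\pi)$. Split $c$ into the loops $a=c|_{[0,s_0]}$ and
$b=c|_{[s_0,\ell]}$.

\smallskip\noindent\emph{Step 1: a $2$-chain.}
Lift $a$ to a geodesic segment in the upper half-plane, normalized so that the
deck transformation taking its initial point to its final point is $z\mapsto kz$
with $k>1$. The imaginary axis gives a closed orbit $a^*$, possibly multiply
covered, of length $\log k\le s_0<\ell$. In particular $a^*$ does not lie on
$\gamma$. Choose a sector
$\{|\operatorname{Re}z|\le\mathrm{const}\cdot\operatorname{Im}z\}$ containing the
segment, and let $W_a\subset M$ be the image of the upward unit vectors over this
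sector. The set $W_a$ is compact and forward invariant, and all its orbits are
asymptotic to $a^*$. So it meets no other closed orbit. The upward vectors along
the segment give a loop $\bar a$, which is homotopic to $a^*$ in $W_a$.

Let $\psi_a(s)$ be the angle from $c'(s)$ to the upward vector. Define $b^*$,
$W_b$, $\bar b$ and $\psi_b$ in the same way, and put $W=W_a\cup W_b$. Since
$\bar a$ and $\bar b$ are closed loops, we have, modulo $2\pi$,
\begin{equation}\label{angles}
\psi_a(0)=\psi_a(s_0)+\omega,\qquad\psi_b(\ell)=\psi_b(s_0)+\omega .
\end{equation}
So neither segment is vertical. Along a semicircle, the angle from the tangent to
the upward vector either increases within $(0,\pi)$ or decreases within
$(-\pi,0)$. With these determinations \eqref{angles} holds in $\mathbb R$. It
follows that $\psi_b$ increases, so that
\begin{equation}\label{wide}
\psi_b>0\qquad\text{and}\qquad\psi_b(\ell)>\omega .
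\end{equation}

For $(s,\tau)\in[0,s_0]\times[0,1]$ let $P_a(s,\tau)$ be the vector $c'(s)$
rotated by $\tau\psi_a(s)$. Define $P_b$ likewise on $[s_0,\ell]\times[0,1]$.
Each strip is bounded by part of $\gamma$, by $-\bar a$ or $-\bar b$, and by two
arcs in the fiber over $p$. Measure angles in this fiber from $c'(0)$. By
\eqref{angles}, the two arcs of $P_a$ form a path from $\omega$ to $0$, and those
of $P_b$ form a path from $0$ to $\omega$. Together they bound a $2$-chain in the
fiber. Adding this chain and the two homotopies in $W$ to $P_a+P_b$, with suitable
signs, we obtain a $2$-chain $P$ with
$$\partial P=\gamma-a^*-b^* .$$

\smallskip\noindent\emph{Step 2: intersection numbers.}
We claim that $P\cdot\delta\ge0$ for every closed tangent lift $\delta$ disjoint
from $\gamma\cup W$. After a $C^1$-small perturbation, the underlying curve is
smooth, is transverse to $c$ and misses $p$. Then $\delta$ meets $P$ only in the
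interiors of the two strips. At unit speed, the velocity of $\delta$ is $X$ plus a
vector tangent to the fiber, and the fiber is tangent to the strips. So $\delta$
crosses them with the same sign as $X$. This sign is positive: on a strip
$\beta=\cos(\tau\psi)\,ds$ with $0<|\psi|<\pi$, and hence
$$\iota_X(\beta\wedge d\beta)=d\beta=\psi\sin(\tau\psi)\,ds\wedge d\tau>0 .$$
This proves the claim.

The longitude $\lambda$ is the tangent lift of a curve running just to the left of
$c$. As this curve passes $c(s_0)$, it crosses the other branch of $c$ at a point
$c(s)$ with $s$ slightly less than $\ell$, at an angle close to $\omega$. By
\eqref{wide} this is a transverse intersection of $\lambda$ with the interior of
$P_b$. It survives the perturbation above, so
$$P\cdot\lambda\ge1 .$$

\smallskip\noindent\emph{Step 3: the surgered flow.}
Take the tube $U$ disjoint from $W$. Then $W$ is forward invariant for $X_f$ too,
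with the same dynamics. Let $\Gamma\subset M_f$ be the union of $\gamma$ and the
orbits underlying $a^*$ and $b^*$. Define
$u\in H^1(M_f\setminus\Gamma;\mathbb R)$ by $u(\delta)=P\cdot\Phi(\delta)$.

A closed orbit $\delta$ of $X_f$ outside $\Gamma$ misses $W$. So $u(\delta)\ge0$
by Lemma~\ref{lift}(2) and Step 2. On the other hand, the intersection number of
$P$ with the meridian in $M$ of a closed orbit is the coefficient of that orbit in
$\partial P$. Thus $u$ is negative on the meridians of $a^*$ and $b^*$. By
Lemma~\ref{lift}(1), its value on the meridian of $\gamma$ in $M_f$ is
$$P\cdot(\mu+q\lambda)=1+q\,(P\cdot\lambda)\le0 .$$
So the conclusion of Lemma~\ref{stokes} fails for $X_f$.
\end{proof}

\section{Relations with bi-contact surgery}

A \emph{bi-contact structure} is a pair $(\xi_-,\xi_+)$ of transverse co-oriented
contact structures, one negative and one positive. It \emph{supports} $X$ if $X$
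spans $\xi_-\cap\xi_+$. The following computation is well known; compare
\cite{Mit,Hoz}.

\begin{lemma}\label{dictionary}
Let $\alpha_\pm$ be pointwise independent $1$-forms that vanish on $X$, and let
$Q=\alpha_+\alpha_-$.
\begin{enumerate}
\item If $\mathcal L_XQ$ is positive definite on $TM/\langle X\rangle$, then
$\alpha_\pm$ are contact forms of opposite signs.
\item Suppose that $\alpha_+$ is a positive contact form, $\alpha_-$ is a negative
one, and $\alpha_-\wedge\alpha_+=\iota_X\Omega$ for an invariant positive volume
form $\Omega$. Then $\mathcal L_XQ$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases let $\Omega$ be the $3$-form with
$\iota_X\Omega=\alpha_-\wedge\alpha_+$. Write
$\mathcal L_X\alpha_\pm=m_\pm\alpha_\pm+n_\pm\alpha_\mp$. Then
$\alpha_\pm\wedge d\alpha_\pm=\pm n_\pm\Omega$ and
$\mathcal L_X\Omega=(m_++m_-)\Omega$, while
$$\mathcal L_XQ=n_-\alpha_+^2+(m_++m_-)\,\alpha_+\alpha_-+n_+\alpha_-^2 .$$
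Both statements follow.
\end{proof}

The normalization in (2) can always be reached by rescaling one of the forms. So
a volume preserving flow supported by a bi-contact structure has a Lyapunov form,
and is Anosov.

\begin{proof}[Proof of Theorem~\ref{bicontact}]
Choose $\alpha_\pm$, $\Omega$ and $Q$ as in Lemma~\ref{dictionary}(2). The knot
$K$ is nowhere tangent to $X$, so it is the core of a thin transverse annulus $C$.
Choose $s:C\to\mathbb R/\ell\mathbb Z$ with $ds=\alpha_+|_C$ at the points of $K$.
Define $w$ by $w|_K=0$ and $\iota_X\Omega|_C=ds\wedge dw$. Then $\alpha_-|_C=-dw$
at the points of $K$, so $E=Q|_C+dw\,ds$ vanishes there.

Extend $E$ to the flow box independently of $t$. Let $\kappa$ be a bump function
supported in $(-1,1)$ and equal to $1$ near $0$. Subtracting
$\kappa(t/\epsilon)\,\kappa(w/\nu)\,E$ from $Q$ changes both $Q$ and
$\mathcal L_XQ$ by $O(\nu)$. Taking $\nu$ small and shrinking $C$, we may
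therefore assume that $Q|_C=-dw\,ds$, with $Q$ still of signature $(1,1)$ and
$\mathcal L_XQ$ still positive definite.

Let $g$ be monotone, equal to $q\ell$ near $\{w\le0\}$ and to $0$ near the upper
end of $C$. Cut $M$ along the tangent annulus $A_0=\{w=0,\ |t|\le\epsilon\}$, and
glue the side $w\le0$ to the side $w\ge0$ by
$(t,s)\mapsto(t,s+q\ell\chi(t))$. This is a $(1,q)$-Dehn surgery along $A_0$. Call
the result $M'$. The map
$$(t,s,w)\mapsto\bigl(t,\ s+\chi(t)g(w),\ w\bigr)\qquad
\text{on }\{-\epsilon\le t\le0,\ w\ge0\},$$
extended by the identity, is a diffeomorphism $M_g\to M'$. We give $M'$ the image
of $X_g$, so (3) holds. The shear preserves $ds\wedge dw$, so the new flow
preserves volume, and (2) follows from Lemma~\ref{dictionary}(2).

If $q>0$, then $g$ is admissible. The Lyapunov form $\tilde Q$ of \eqref{Qtilde}
is smooth on each side of $C$, with uniformly positive definite derivative along
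the flow. Mollifying it in $t$ near $C$, and patching with a fixed cutoff, makes
it smooth and keeps this property. Its two null plane fields are co-oriented.
Indeed, the co-orientations of $\xi_\pm$ persist under the small perturbations and
along the path of indefinite forms $Q-\tau\chi g'\,dw^2$, $\tau\in[0,1]$. They
match across $C$, where the factors $-dw$ and $ds+g'dw$ of $\tilde Q$ are the
pullbacks by $G$ of $-dw$ and $ds$. Now Lemma~\ref{dictionary}(1) gives (1).
\end{proof}

\end{document}
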